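\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\vL}{\vec{\mathcal{L}}}
\newcommand{\GE}{\mathrm{GE}}
\newcommand{\CGE}{\mathrm{CGE}}
\newcommand{\MGE}{\mathrm{MGE}}
\newcommand{\BE}{\mathrm{BE}}
\newcommand{\CBE}{\mathrm{CBE}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
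\newcommand{\abs}[1]{\lvert#1\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[An exact intertwining criterion]{An exact intertwining criterion for curvature-dimension conditions of quantum Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wirth and Zhang proved that a tracially symmetric quantum Markov semigroup which commutes with its $d$ partial derivatives up to a factor $e^{-Kt}$ satisfies the gradient estimate $\GE(K,d)$ for every operator mean. We remove the symmetry assumption, weaken the commutation relation and strengthen the conclusion so that the implication becomes an equivalence: a $(K,N)$-intertwiner exists if and only if the gradient estimate holds with matrix weights. The optimal constants in this estimate solve a semidefinite program. For $\GE(K,N)$ itself the equivalence holds with intertwiners that depend on the state, and a Markov chain on ten points shows that this dependence cannot be removed, even for the complete estimate. As applications we obtain sharp curvature-dimension bounds for Casimir generators, for the Fermi Ornstein--Uhlenbeck semigroup at finite temperature and for depolarizing semigroups with an arbitrary faithful invariant state.
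\end{abstract}

\maketitle

\section{Introduction}

A curvature-dimension condition expresses a lower bound $K$ on the Ricci curvature and an upper bound $N$ on the dimension without reference to a manifold. It can be phrased through the $\Gamma_2$-calculus of Bakry and \'Emery \cite{BE85} or through convexity of the entropy along optimal transport \cite{LV09,Stu06}, and the two viewpoints were connected for finite $N$ in \cite{EKS15}. For quantum Markov semigroups the transport approach is due to Carlen and Maas \cite{CM17,CM20}. It leads to gradient estimates that involve an operator mean of the left and the right multiplication by a density matrix. These estimates are nonlinear in the density, and the main tool for proving them is \emph{intertwining} \cite{CM17,WZ21}: one extends the semigroup from gradients to all vector fields, proves a linear estimate for each of the two multiplications, and passes to the mean by monotonicity.

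The dimension was brought into this theory by Wirth and Zhang \cite{WZ23}. They introduced the conditions $\BE(K,N)$ and $\GE(K,N)$ together with their complete versions $\CBE(K,N)$ and $\CGE(K,N)$, and derived from them Bonnet--Myers theorems, dimensional functional inequalities and the concavity of the entropy power. Their criterion for the gradient estimate \cite[Theorem 4.7]{WZ23} reads as follows. If $(P_t)$ is tracially symmetric with generator $\cL=\sum_{j=1}^d\partial_j^\dagger\partial_j$ and
\begin{equation}\label{eq:WZ}
\partial_j\cL=\cL\partial_j+K\partial_j,\qquad 1\le j\le d,
\end{equation}
then $\GE(K,d)$ holds for every operator mean. They left open how to prove such bounds without tracial symmetry \cite[Section 7]{WZ23}.

Two later works are close to ours. M\"unch, Wirth and Zhang \cite{MWZ24} treated the case $N=\infty$ with an arbitrary extension $\vL$ of the generator to vector fields. The resulting \emph{intertwining curvature} is a lower bound for the curvature associated with each mean, and it can be strictly smaller than that of the logarithmic mean. Jiang, Wan and Wu \cite{JWW26} obtained curvature-dimension bounds for GNS- and KMS-symmetric semigroups with an intertwining property, which answers the question of Wirth and Zhang in part. In these works intertwining serves as a sufficient condition.

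\smallskip

Our goal is a criterion that loses nothing. We call a pair of linear maps $(\vL,\delta)$ with $\vL\partial=\partial\cL$ and $\delta\partial=\cL$ a \emph{$(K,N)$-intertwiner} if the Bochner inequality
\begin{equation*}
\vec\Gamma_2(\xi)\ge K(\xi|\xi)+\frac1N\abs{\delta\xi}^2
\end{equation*}
holds for all matrix-valued vector fields $\xi$, for both the left and the right inner product. The main result, Theorem \ref{thm:main}, states that such a pair exists if and only if the gradient estimate with constants $K$ and $N$ holds with matrix weights, and that it suffices to test the harmonic mean. This matrix-weighted estimate implies $\CBE(K,N)$ as well as $\CGE(K,N)$ for all means. No symmetry of the semigroup is needed. We only ask that its jump operators span, together with the identity, a self-adjoint space. This is true under detailed balance with respect to any faithful state, and for a generic generator. The theorem turns a nonlinear inequality in matrices of unbounded size into one semidefinite program, and it identifies the commutation relation that should replace \eqref{eq:WZ} (Proposition \ref{prop:structure}).

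One would like to have the same equivalence with $\CGE(K,N)$ for all means in place of the matrix-weighted estimate. We show that this is false: there is a reversible Markov chain on ten points that satisfies $\CGE(K,N)$ for all means with $K$ strictly larger than its intertwining curvature (Theorem \ref{thm:counter}). What is true is that $\GE(K,N)$ holds for all means exactly when, for every $K'<K$, an intertwiner can be chosen separately at each state (Proposition \ref{prop:pointwise}).

The criterion also gives sharp constants. The relation \eqref{eq:WZ} can only hold with $K=0$, and we show that it implies $\CGE(\kappa,d)$, where $\kappa$ is the lower Ricci bound of an associated compact Lie algebra. Neither constant can be improved in general. Beyond tracial symmetry, consider the Fermi Ornstein--Uhlenbeck semigroup with loss rates $p_j$ and gain rates $q_j\le p_j$. For $\max_j(p_j-q_j)\le K<\min_j(p_j+q_j)$ it satisfies $\CGE(K,N)$ for all means if and only if
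\begin{equation*}
N\ge\sum_j\left(\frac{(p_j+q_j)^2}{q_j(p_j+q_j-K)}+\frac{(p_j-q_j)^2}{2p_jq_j}\right).
\end{equation*}
We prove a similar result for depolarizing semigroups.

The sufficiency part of Theorem \ref{thm:main} develops the arguments of \cite{WZ21,WZ23,MWZ24}. The necessity part rests on convex duality and on a construction that realizes every dual variable by a pair of weights. That matrix coefficients turn an inequality on a subspace into an extension property is familiar from Arveson's theorem \cite{Arv69}. A precedent for the case of a single state is Ameur's theorem \cite{Ame03}, which produces a contraction of a Hilbert couple from inequalities between the $K$-functionals of two vectors.

\smallskip

The notation is fixed in Section \ref{sec:prelim}. Section \ref{sec:main} introduces the matrix-weighted estimate and contains the main theorem. Section \ref{sec:state} deals with the estimates $\GE(K,N)$ and $\CGE(K,N)$ and gives the counterexample. The sharp bounds are proved in Section \ref{sec:examples}, and Section \ref{sec:limits} describes what the criterion does not cover.

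\section{First-order calculus and operator means}\label{sec:prelim}

This section sets up a differential calculus that needs no symmetry and recalls the facts on operator means that we use.

\subsection{Semigroups and their first-order calculus}

Let $\M$ be a finite-dimensional von Neumann algebra with a faithful tracial state $\tau$ and inner product $\langle x,y\rangle=\tau(x^*y)$. Hilbert space adjoints are denoted by $\dagger$, and we abbreviate $A[\xi]=\langle\xi,A\xi\rangle$ and $\abs{x}^2=x^*x$. The operators of left and right multiplication by $x$ are $L(x)$ and $R(x)$. A density is an element $\rho\ge0$ with $\tau(\rho)=1$.

Let $P_t=e^{-t\cL}$ be a quantum Markov semigroup on $\M$, that is, a semigroup of unital completely positive maps, and put $\rho_t=P_t^\dagger\rho$. Since $P_t$ is positive and injective, $\rho_t$ is invertible whenever the density $\rho$ is. As usual,
\begin{align*}
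\Gamma(a,b)&=\tfrac12\left(a^*\cL b+(\cL a)^*b-\cL(a^*b)\right),\\
\Gamma_2(a,b)&=\tfrac12\left(\Gamma(a,\cL b)+\Gamma(\cL a,b)-\cL\Gamma(a,b)\right),
\end{align*}
and we omit the second argument if $b=a$. Throughout, $K\in\IR$ and $N\in(0,\infty]$. The condition $\BE(K,N)$ means $\Gamma_2(a)\ge K\Gamma(a)+\frac1N\abs{\cL a}^2$ for all $a$, and $\CBE(K,N)$ means that $(P_t\otimes\id_{M_k})$ satisfies $\BE(K,N)$ for all $k$.

\begin{definition}
A \emph{first-order calculus} for $(P_t)$ consists of a finite-dimensional Hilbert space $\cH$, a linear map $\partial\colon\M\to\cH$ and completely positive maps $\ell\colon\M\to B(\cH)$, $r\colon\M^\op\to B(\cH)$ such that $\ell(\un)$ and $r(\un)$ are invertible and
\begin{equation*}
\ell(x)[\partial a]=\tau(x\Gamma(a^*)),\qquad r(x)[\partial a]=\tau(x\Gamma(a)).
\end{equation*}
It is \emph{minimal} if the vectors $\ell(x)\partial a$ span $\cH$.
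\end{definition}

\begin{example}\label{ex:lindblad}
Let $\M=M_n$ and
\begin{equation}\label{eq:lindblad}
\cL a=i[H,a]+\sum_{j=1}^dc_j\left(v_j^*v_ja+av_j^*v_j-2v_j^*av_j\right),
\end{equation}
where $H=H^*$, $c_j>0$ and $v_j^*=v_{j^*}$ for an involution $j\mapsto j^*$. We take $\cH=M_n^d$ and
\begin{equation*}
(\partial a)_j=\partial_ja=[v_j,a],\qquad(\ell(x)\xi)_j=c_{j^*}x\xi_j,\qquad(r(x)\xi)_j=c_j\xi_jx.
\end{equation*}
This calculus is minimal if $\un,v_1,\dots,v_d$ are linearly independent. Indeed, by the Leibniz rule the vectors $\ell(x)\partial a$ span a sub-bimodule $M_n\otimes W$ of $M_n\otimes\IC^d$, and $\sum_j\bar w_jc_{j^*}v_j$ is scalar for every $w\perp W$.

Any Lindblad generator whose jump operators span, together with $\un$, a self-adjoint space has such a minimal form. To see this, write its positive definite coefficient matrix in a traceless self-adjoint basis $(w_j)$. A real change of basis turns the real part into the identity and splits the imaginary part into $2\times2$ blocks and zeros, and each block is diagonal in a basis $w_j\pm iw_k$. Generators satisfying detailed balance with respect to a faithful state are the case $H=0$, $c_j=e^{-\omega_j/2}$ of \cite[Theorem 3.1]{CM17}, and then $\ell$ and $r$ are the multiplications that define the Carlen--Maas metric. The setting of \eqref{eq:WZ} is $H=0$, $c_j=1$.
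\end{example}

\begin{example}\label{ex:graph}
Let $q(x,y)$ be jump rates on a finite set $X$ that are reversible with respect to a faithful probability measure $\tau$. Let $\M=\IC^X$ and $\cL a(x)=\sum_yq(x,y)(a(x)-a(y))$. We take for $\cH$ the functions on the oriented edges with the measure $\frac12\tau(x)q(x,y)$, and put $\partial a(x,y)=a(y)-a(x)$. The operators $\ell(\rho)$ and $r(\rho)$ multiply $\xi(x,y)$ by $\rho(x)$ and $\rho(y)$. This calculus is minimal.
\end{example}

From now on a first-order calculus is fixed.

\subsection{Operator means and gradient estimates}

The parallel sum $A:B$ of positive semidefinite matrices \cite{AD69} is given by
\begin{equation}\label{eq:parallel}
(A:B)[x]=\min\{A[\xi]+B[\eta]\mid\xi+\eta=x\}.
\end{equation}
A decomposition $x=\xi+\eta$ is a minimizer if and only if $A\xi=B\eta$, and in this case $(A:B)x=A\xi$. We call such a decomposition \emph{balanced} for $(A,B)$. The harmonic mean is $2(A:B)$.

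Operator means are understood in the sense of Kubo and Ando \cite{KA80}. Every mean $\Lambda$ is monotone, continuous along decreasing sequences and satisfies $\Lambda(A,A)=A$. Moreover, there is a probability measure $m_\Lambda$ such that for invertible $A$ and $B$
\begin{equation}\label{eq:KA}
\Lambda(A,B)=\int_{[0,1]}\left((1-\lambda)A^{-1}+\lambda B^{-1}\right)^{-1}dm_\Lambda(\lambda).
\end{equation}
The integrand is itself a mean and is continuous in $\lambda$. For $\alpha,\beta>0$ and $\lambda=\alpha/(\alpha+\beta)$ it equals $\frac{\alpha+\beta}{\alpha\beta}(\alpha A:\beta B)$.

Following \cite{WZ23}, the semigroup satisfies $\GE(K,N)$ for the mean $\Lambda$ if
\begin{equation*}
\Lambda(\ell(\rho),r(\rho))[\partial P_ta]+\frac{1-e^{-2Kt}}{KN}\abs{\tau(\rho\cL P_ta)}^2\le e^{-2Kt}\Lambda(\ell(\rho_t),r(\rho_t))[\partial a]
\end{equation*}
for all $a\in\M$, $t\ge0$ and invertible densities $\rho$. For $K=0$ the fraction is read as $2t/N$. It satisfies $\CGE(K,N)$ if $(P_t\otimes\id_{M_k})$ with the calculus $(\cH\otimes M_k,\partial\otimes\id,\ell\otimes L,r\otimes R)$ satisfies $\GE(K,N)$ for all $k$.

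\section{\texorpdfstring{The matrix-weighted gradient estimate $\MGE(K,N)$}{The matrix-weighted gradient estimate MGE(K,N)}}\label{sec:main}

We first define the estimate and the intertwiners and give an infinitesimal form of the estimate. We then prove that the two notions are equivalent, and finally determine the shape of an intertwiner for generators in Lindblad form.

\subsection{Matrix weights and intertwiners}

A \emph{pair of weights} on a finite-dimensional Hilbert space $\cK$ consists of positive elements $\mu\in\M\otimes B(\cK)$ and $\nu\in\M^\op\otimes B(\cK)$. We suppress tensor products with identity maps. Thus $\ell(\mu)$ and $r(\nu)$ are positive operators on $\cH\otimes\cK$, and $L(\mu)$ and $R(\nu)$ are positive operators on $\M\otimes\cK$. With $(\mu,\nu)$ also $(\mu_t,\nu_t)=(P_t^\dagger\mu,P_t^\dagger\nu)$ is a pair of weights.

\begin{definition}
The semigroup $(P_t)$ satisfies $\MGE(K,N)$ for the mean $\Lambda$ if
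\begin{equation}\label{eq:MGE}
\Lambda(\ell(\mu),r(\nu))[\partial P_ta]+\frac{1-e^{-2Kt}}{KN}\Lambda(L(\mu),R(\nu))[\cL P_ta]\le e^{-2Kt}\Lambda(\ell(\mu_t),r(\nu_t))[\partial a]
\end{equation}
for all $\cK$, all pairs of weights $(\mu,\nu)$ on $\cK$, all $a\in\M\otimes\cK$ and all $t\ge0$.
\end{definition}

\begin{remark}\label{rk:MGE-CGE}
This condition implies $\CGE(K,N)$ for the same mean. Given a density $\rho\in\M\otimes M_k$, take $\cK=M_k$, $\mu=(\id\otimes L)(\rho)$ and $\nu=(\id\otimes R)(\rho)$. By the Cauchy--Schwarz inequality $L(\rho)$ and $R(\rho)$ dominate the form $b\mapsto\abs{\tau(\rho b)}^2$, hence so does their mean. For $\Lambda(A,B)=B$, the derivative of \eqref{eq:MGE} at $t=0$ for these weights is $\CBE(K,N)$. Note that here the matrix coefficients of $\mu$ commute with those of $\nu$, which is not required in general.
\end{remark}

An \emph{extension} is a pair of linear maps $\vL\colon\cH\to\cH$ and $\delta\colon\cH\to\M$ with $\vL\partial=\partial\cL$ and $\delta\partial=\cL$. If $N=\infty$, the map $\delta$ and all terms containing it are omitted. To an extension we attach the linear maps
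\begin{align*}
\cB^\ell(x)&=\tfrac12\left(\ell(x)\vL+\vL^\dagger\ell(x)-\ell(\cL^\dagger x)\right)-K\ell(x),&\cQ^\ell(x)&=\cB^\ell(x)-\tfrac1N\delta^\dagger L(x)\delta,\\
\cB^r(x)&=\tfrac12\left(r(x)\vL+\vL^\dagger r(x)-r(\cL^\dagger x)\right)-Kr(x),&\cQ^r(x)&=\cB^r(x)-\tfrac1N\delta^\dagger R(x)\delta.
\end{align*}

\begin{definition}
An extension is a \emph{$(K,N)$-intertwiner} if $\cQ^\ell\colon\M\to B(\cH)$ and $\cQ^r\colon\M^\op\to B(\cH)$ are completely positive.
\end{definition}

\begin{remark}\label{rk:bochner}
In Example \ref{ex:lindblad} put $(\xi|\eta)=\sum_jc_j\xi_j^*\eta_j$. Then $\cQ^r$ is completely positive if and only if
\begin{equation}\label{eq:bochner}
\vec\Gamma_2(\xi):=\Re(\xi|\vL\xi)-\tfrac12\cL(\xi|\xi)\ge K(\xi|\xi)+\tfrac1N\abs{\delta\xi}^2
\end{equation}
for all $k$ and all $\xi\in(M_n\otimes M_k)^d$. The antiunitary map $(J\xi)_j=-\xi_{j^*}^*$ satisfies $J\partial a=\partial(a^*)$ and $J\ell(x)J=r(x^*)$. So if $\vL J=J\vL$ and $\delta J\xi=(\delta\xi)^*$, the condition on $\cQ^\ell$ follows from \eqref{eq:bochner}.

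Under \eqref{eq:WZ} one can take $(\vL\xi)_j=\cL\xi_j+K\xi_j$ and $\delta=\partial^\dagger$. Then $\vec\Gamma_2(\xi)-K(\xi|\xi)=\sum_{j,k}\abs{\partial_k^\dagger\xi_j}^2\ge\frac1d\abs{\delta\xi}^2$. Thus Theorem \ref{thm:main} below contains the theorem of Wirth and Zhang.
\end{remark}

For $\vL$ with $\vL\partial=\partial\cL$, we say that a pair of weights satisfies the \emph{infinitesimal estimate} if
\begin{equation}\label{eq:inf}
\cB^\ell(\mu)[\xi]+\cB^r(\nu)[\eta]\ge\tfrac1N(L(\mu):R(\nu))[\cL a]
\end{equation}
for all $a\in\M\otimes\cK$ and all decompositions $\partial a=\xi+\eta$ that are balanced for $(\ell(\mu),r(\nu))$. With $\zeta=\ell(\mu)\xi=r(\nu)\eta$ the left side equals
\begin{equation}\label{eq:indep}
\Re\langle\zeta,\partial\cL a\rangle-\tfrac12\ell(\cL^\dagger\mu)[\xi]-\tfrac12r(\cL^\dagger\nu)[\eta]-K\langle\zeta,\partial a\rangle,
\end{equation}
so it does not depend on the choice of $\vL$.

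\begin{lemma}\label{lem:inf}
Let $(\mu,\nu)$ be a pair of weights.
\begin{enumerate}[(a)]
\item If \eqref{eq:MGE} holds for the harmonic mean and all $a$ and $t$, then $(\mu,\nu)$ satisfies the infinitesimal estimate.
\item If $\mu$ and $\nu$ are invertible and $(\alpha\mu_s,\beta\nu_s)$ satisfies the infinitesimal estimate for all $\alpha,\beta>0$ and $s\ge0$, then \eqref{eq:MGE} holds for every mean and all $a$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\partial a=\xi+\eta$ be balanced. By \eqref{eq:MGE} and \eqref{eq:parallel}, the function
\begin{equation*}
e^{-2Kt}\left(\ell(\mu_t)[\xi]+r(\nu_t)[\eta]\right)-(\ell(\mu):r(\nu))[\partial P_ta]-\frac{1-e^{-2Kt}}{KN}(L(\mu):R(\nu))[\cL P_ta]
\end{equation*}
is nonnegative for $t\ge0$, and it vanishes at $t=0$. Since $(\ell(\mu):r(\nu))\partial a=\zeta$, formula \eqref{eq:indep} shows that its derivative at $0$ is twice the difference of the two sides of \eqref{eq:inf}.

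(b) Fix $t>0$ and put $\varphi(s)=e^{-2Ks}(\ell(\mu_s):r(\nu_s))[\partial P_{t-s}a]$. As $\ell(\mu_s)$ and $r(\nu_s)$ are invertible, the balanced decomposition $\partial P_{t-s}a=\xi_s+\eta_s$ is unique and smooth in $s$. When we differentiate $\ell(\mu_s)[\xi_s]+r(\nu_s)[\eta_s]$, the terms containing $\dot\xi_s$ and $\dot\eta_s$ add up to $2\Re\langle\zeta_s,\partial\cL P_{t-s}a\rangle$. Therefore
\begin{align*}
\varphi'(s)=2e^{-2Ks}\left(\cB^\ell(\mu_s)[\xi_s]+\cB^r(\nu_s)[\eta_s]\right)&\ge\tfrac2Ne^{-2Ks}(L(\mu_s):R(\nu_s))[\cL P_{t-s}a]\\
&\ge\tfrac2Ne^{-2Ks}(L(\mu):R(\nu))[\cL P_ta].
\end{align*}
The last step follows from \eqref{eq:parallel} and the Kadison--Schwarz inequalities $L(\mu)[P_sb]\le L(\mu_s)[b]$ and $R(\nu)[P_sb]\le R(\nu_s)[b]$. Integration over $[0,t]$ gives \eqref{eq:MGE} with the parallel sum in place of $\Lambda$. The same holds for $(\alpha\mu,\beta\nu)$, and \eqref{eq:KA} yields the claim.
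\end{proof}

\subsection{A necessary and sufficient condition}

\begin{theorem}\label{thm:main}
Let $(P_t)$ be a quantum Markov semigroup with a minimal first-order calculus, and let $K\in\IR$, $N\in(0,\infty]$. The following are equivalent:
\begin{enumerate}[(a)]
\item There exists a $(K,N)$-intertwiner.
\item $(P_t)$ satisfies $\MGE(K,N)$ for every operator mean.
\item $(P_t)$ satisfies $\MGE(K,N)$ for the harmonic mean.
\end{enumerate}
For any first-order calculus, minimal or not, (a) implies (b), and hence $\CBE(K,N)$ as well as $\CGE(K,N)$ for every operator mean.
\end{theorem}

\begin{proof}
(a)$\implies$(b): If $\partial a=\xi+\eta$, then $\delta\xi+\delta\eta=\cL a$. By complete positivity and \eqref{eq:parallel},
\begin{equation}\label{eq:suff}
\cB^\ell(\mu)[\xi]+\cB^r(\nu)[\eta]\ge\tfrac1N\left(L(\mu)[\delta\xi]+R(\nu)[\delta\eta]\right)\ge\tfrac1N(L(\mu):R(\nu))[\cL a].
\end{equation}
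Lemma \ref{lem:inf}(b) gives \eqref{eq:MGE} for invertible weights. For general weights we add $\eps\un$ and let $\eps\searrow0$.

(b)$\implies$(c) is trivial.

(c)$\implies$(a): If $\partial a=0$, then \eqref{eq:MGE} for $\mu=\nu=\un$ gives $\partial\cL a=0$, and also $\cL a=0$ if $N<\infty$. So the extensions form a nonempty affine space $\mathcal T$. By Lemma \ref{lem:inf}(a), every pair of weights satisfies \eqref{eq:inf}.

\emph{Step 1: The dual problem.} Let $S=\ran\partial$ and choose an orthonormal basis $h_1,\dots,h_m$ of $\cH$ adapted to $\cH=S^\perp\oplus S$. Split $\IC^m=\cK_0\oplus\cK_1$ accordingly and write
\begin{equation*}
\omega=\sum_ih_i\otimes e_i=\omega_0+\omega_1,\qquad\omega_0\in S^\perp\otimes\cK_0,\quad\omega_1\in S\otimes\cK_1.
\end{equation*}
Fix a pair of weights $(\mu,\nu)$ on $\IC^m$ and consider on $\mathcal T$ the function
\begin{equation*}
f_{\mu,\nu}(\vL,\delta)=\cQ^\ell(\mu)[\omega]+\cQ^r(\nu)[\omega].
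\end{equation*}
We claim that $\sup f_{\mu,\nu}\ge0$. We may assume that the supremum is finite. Being a concave polynomial of degree at most two, $f_{\mu,\nu}$ then attains it at some $(\vL,\delta)$, which we fix for the next two steps. We can add to $\vL$ any operator $X$ that vanishes on $S$, and $X\omega=X\omega_0$ is an arbitrary element of $\cH\otimes\cK_0$. The same applies to $\delta$. The first-order conditions are thus
\begin{equation}\label{eq:stationary}
(\ell(\mu)+r(\nu))\omega\in\cH\otimes\cK_1,\qquad(L(\mu)+R(\nu))\delta\omega\in\M\otimes\cK_1.
\end{equation}

\emph{Step 2: An almost balanced decomposition.} Let $\cK=\cK_0\oplus\cK_1\oplus\cK_1$, with projections $\Pi_0,\Pi_1,\Pi_2$ onto the three summands. For $0<\eps\le1$ define $U,W\colon\cK\to\IC^m$ by
\begin{equation*}
U(k_0,k_1,k_2)=k_0+\eps k_1,\qquad W(k_0,k_1,k_2)=-k_0+\eps k_2,
\end{equation*}
and put
\begin{align*}
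\mu^\eps&=U^\dagger\mu U+\un\otimes\Pi_2,&\xi&=(\omega_0,\eps^{-1}\omega_1,0),\\
\nu^\eps&=W^\dagger\nu W+\un\otimes\Pi_1,&\eta&=(-\omega_0,0,\eps^{-1}\omega_1).
\end{align*}
Then $U\xi=W\eta=\omega$ and $\Pi_2\xi=\Pi_1\eta=0$. Moreover $\xi+\eta\in S\otimes\cK$, so that $\xi+\eta=\partial a$ for some $a\in\M\otimes\cK$. With $A=\ell(\mu^\eps)$ and $B=r(\nu^\eps)$, the first relation in \eqref{eq:stationary} gives
\begin{equation}\label{eq:almost}
A\xi-B\eta=U^\dagger\ell(\mu)\omega-W^\dagger r(\nu)\omega=(0,O(\eps),O(\eps)).
\end{equation}

\emph{Step 3: The correction.} The vector $A\xi-B\eta$ lies in $\ran A+\ran B=\ran(A+B)$. Let $\chi\perp\ker(A+B)$ solve $(A+B)\chi=A\xi-B\eta$. Then $\partial a=(\xi-\chi)+(\eta+\chi)$ is balanced for $(A,B)$.

We show that $\chi=O(\eps)$. Put $\chi'=(\Pi_1+\Pi_2)\chi$. Since $\ell(\un)$ and $r(\un)$ are invertible, $A+B\ge c(\Pi_1+\Pi_2)$ with $c>0$ independent of $\eps$. By \eqref{eq:almost},
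\begin{equation*}
c\norm{\chi'}^2\le(A+B)[\chi]=\langle\chi',A\xi-B\eta\rangle\le C\eps\norm{\chi'}.
\end{equation*}
Hence $\chi'=O(\eps)$ and $(A+B)[\chi]=O(\eps^2)$. As $A+B$ stays bounded, also $(A+B)[\Pi_0\chi]=O(\eps^2)$. The compression of $A+B$ to $\cH\otimes\cK_0$ does not depend on $\eps$. Its kernel is contained in $\ker(A+B)$ and is therefore orthogonal to $\Pi_0\chi$. It follows that $\Pi_0\chi=O(\eps)$.

Consequently, as $\eps\searrow0$,
\begin{equation*}
\cB^\ell(\mu^\eps)[\xi-\chi]=\cB^\ell(\mu)[\omega-U\chi]+\cB^\ell(\un\otimes\Pi_2)[\chi]\to\cB^\ell(\mu)[\omega],
\end{equation*}
and likewise $\cB^r(\nu^\eps)[\eta+\chi]\to\cB^r(\nu)[\omega]$. If $N<\infty$, the second relation in \eqref{eq:stationary} allows us to repeat the argument with $L,R,\delta\xi,\delta\eta$ in place of $\ell,r,\xi,\eta$. So the decomposition $\cL a=\delta\xi+\delta\eta$ becomes balanced for $(L(\mu^\eps),R(\nu^\eps))$ after a correction of size $O(\eps)$, and
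\begin{equation*}
(L(\mu^\eps):R(\nu^\eps))[\cL a]\to L(\mu)[\delta\omega]+R(\nu)[\delta\omega].
\end{equation*}
In the limit, \eqref{eq:inf} for $(\mu^\eps,\nu^\eps)$ becomes $f_{\mu,\nu}(\vL,\delta)\ge0$. This proves the claim of Step 1.

\emph{Step 4: Minimax.} The pairs of weights on $\IC^m$ with $(\tau\otimes\tr)(\mu)+(\tau\otimes\tr)(\nu)\le1$ form a compact convex set, and $f_{\mu,\nu}$ is linear in $(\mu,\nu)$. By the minimax theorem \cite{Sio58} there are extensions $(\vL_n,\delta_n)$ such that
\begin{equation}\label{eq:minimax}
f_{\mu,\nu}(\vL_n,\delta_n)\ge-1/n\qquad\text{for all such pairs }(\mu,\nu).
\end{equation}
Every vector of $\cH\otimes\cK$, for any $\cK$, has the form $V\omega$ with $V\colon\IC^m\to\cK$, and
\begin{equation}\label{eq:congruence}
\cQ^\ell(\mu)[V\omega]=\cQ^\ell(V^\dagger\mu V)[\omega],\qquad\cQ^r(\nu)[V\omega]=\cQ^r(V^\dagger\nu V)[\omega].
\end{equation}
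With $\cK=\IC$ we see in particular that $\cQ^\ell(\rho)\ge-1/n$ and $\cQ^r(\rho)\ge-1/n$ for the $n$-th extension and all densities $\rho$.

\emph{Step 5: Compactness.} Suppose that $\norm{\vL_n}\to\infty$ along a subsequence, and let $X\ne0$ be a limit point of $\vL_n/\norm{\vL_n}$ along it. Then $X\partial=0$ and $\ell(\rho)X+X^\dagger\ell(\rho)\ge0$ for all densities $\rho$. The quadratic form of this positive operator vanishes on $S$, so the operator annihilates $S$. This means $X^\dagger\ell(\rho)\partial=0$, and minimality gives $X=0$, a contradiction. Thus $(\vL_n)$ is bounded, and $\cQ^\ell(\un)\ge-1/n$ then shows that $(\delta_n)$ is bounded as well. By \eqref{eq:minimax} and \eqref{eq:congruence}, any limit point is a $(K,N)$-intertwiner.
\end{proof}

\begin{remark}
Complete positivity of $\cQ^\ell$ and $\cQ^r$ is positivity of their Choi matrices. These are affine in $(\vL,K)$, and the term containing $\delta$ is a Schur complement of a matrix that is affine in $(\delta,N)$. Hence the optimal $K$ in $\MGE(K,N)$ for given $N$, and the optimal $N$ for given $K$, are values of semidefinite programs.
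\end{remark}

\subsection{The shape of an intertwiner}

For a generator in Lindblad form, the number of unknowns in these programs can be bounded in terms of $d$ alone.

\begin{proposition}\label{prop:structure}
In the setting of Example \ref{ex:lindblad} let $v_0=\un$. Every $(K,N)$-intertwiner has the form
\begin{equation*}
(\vL\xi)_j=\cL\xi_j+\sum_{l=1}^d\sum_{k,m=0}^db_{jl}^{km}\,v_k\xi_lv_m,\qquad\delta\xi=\sum_{l=1}^d\sum_{k,m=0}^dz_l^{km}\,v_k\xi_lv_m
\end{equation*}
with scalar coefficients. In particular,
\begin{equation}\label{eq:relation}
\partial_j\cL a=\cL\partial_ja+\sum_{k,l,m}b_{jl}^{km}\,v_k(\partial_la)v_m.
\end{equation}
\end{proposition}

\begin{proof}
Let $V$ be the span of $v_0,\dots,v_d$ and $G=\sum_jc_jv_j^*v_j-iH$. We identify $x\otimes y\in M_n\otimes M_n$ with the map $a\mapsto xay$, so that $\cL-G^*\otimes\un-\un\otimes G\in V\otimes V$. Write $(\vL\xi)_j=G^*\xi_j+\xi_jG+\sum_lB_{jl}\xi_l$ and $\delta\xi=\sum_l\delta_l\xi_l$ with $B_{jl},\delta_l\in M_n\otimes M_n$.

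Given $\xi^i\in\cH$ and $u_i\in\IC^n$, put $\phi_l(y)=\sum_i\xi_l^iyu_i$ and $\tilde\phi_l(x\otimes y)=x\phi_l(y)$. All linear maps $\phi_1,\dots,\phi_d\colon M_n\to\IC^n$ arise in this way. Applied to the row $(\xi^i)$ and tested against the vector $(u_i)$, inequality \eqref{eq:bochner} reads
\begin{multline*}
\sum_jc_j\Re\Big\langle\phi_j(\un),(G^*-K)\phi_j(\un)+\sum_l\tilde\phi_l(B_{jl})\Big\rangle\\
+\sum_{j,m=1}^dc_jc_m\norm{\phi_j(v_m)}^2\ge\frac1N\Big\lVert\sum_l\tilde\phi_l(\delta_l)\Big\rVert^2.
\end{multline*}
Replace one $\phi_l$ by $\phi_l+z\psi$, where $z\in\IC$ and $\psi$ vanishes on $V$. The left side is a real affine function of $z$. This forces $\tilde\psi(\delta_l)=0$ and, since the vectors $\phi_j(\un)$ are arbitrary, $\tilde\psi(B_{jl})=0$. Hence $B_{jl},\delta_l\in M_n\otimes V$. The same argument for $\cQ^\ell$ shows $B_{jl},\delta_l\in V\otimes M_n$.
\end{proof}

The relation \eqref{eq:WZ} is the case of \eqref{eq:relation} in which the only nonzero coefficients are $b^{00}_{jj}=K$.

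\section{\texorpdfstring{The gradient estimates $\GE(K,N)$ and $\CGE(K,N)$}{The gradient estimates GE(K,N) and CGE(K,N)}}\label{sec:state}

We now ask what remains of the necessity in Theorem \ref{thm:main} if only the estimates of \cite{WZ23} are assumed. An intertwiner still exists at each state, but in general there is none that serves all states.

\subsection{Intertwiners that depend on the state}

\begin{proposition}\label{prop:pointwise}
The semigroup $(P_t)$ satisfies $\GE(K,N)$ for every operator mean if and only if the following holds. For every invertible density $\rho$ and every $K'<K$ there are linear maps $\vL\colon\cH\to\cH$ and $\theta\colon\cH\to\IC$ with $\vL\partial=\partial\cL$ and $\theta\partial a=\tau(\rho\cL a)$ such that, with $K'$ in place of $K$,
\begin{equation*}
\cB^\ell(\rho)\ge\tfrac1N\theta^\dagger\theta,\qquad\cB^r(\rho)\ge\tfrac1N\theta^\dagger\theta.
\end{equation*}
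Here $\theta$ is omitted if $N=\infty$.
\end{proposition}

\begin{proof}
As in the proof of Theorem \ref{thm:main}, $\GE(K,N)$ guarantees that maps $\vL$ and $\theta$ with the two identities exist. The proof of Lemma \ref{lem:inf} applies to $\GE(K,N)$, with the identity $\tau(\rho_s\cL P_{t-s}a)=\tau(\rho\cL P_ta)$ in place of the Kadison--Schwarz inequality. It shows that $\GE(K,N)$ holds for all means if and only if
\begin{equation}\label{eq:weak}
\cB^\ell(\rho\otimes C)[\xi]+\cB^r(\rho\otimes D)[\eta]\ge\tfrac1N(C:D)[\theta\partial a]
\end{equation}
for all invertible densities $\rho$, all numbers $C,D>0$ and all balanced decompositions $\partial a=\xi+\eta$. Neither side depends on the choice of $(\vL,\theta)$. Sufficiency now follows as in \eqref{eq:suff} by letting $K'\nearrow K$.

Conversely, assume \eqref{eq:weak} and fix $\rho$. If $C=0$ or $D=0$, then both sides vanish. Two positive semidefinite matrices can be diagonalized simultaneously by a congruence, and \eqref{eq:weak} is invariant under congruences and additive under direct sums. So it holds for all positive semidefinite $C,D\in B(\cK)$ and $a\in\M\otimes\cK$. We can therefore run Steps 1--4 above for the weights $\rho\otimes C$ and $\rho\otimes D$, with $\theta,C,D$ in place of $\delta,L(\mu),R(\nu)$ and with $\rho$ in place of $\un$ in the definition of $\mu^\eps$ and $\nu^\eps$. This yields the two inequalities with the constant $K$ up to an arbitrarily small multiple of the identity. Since $\ell(\rho)$ and $r(\rho)$ are invertible, passing to $K'$ absorbs the error.
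\end{proof}

\subsection{A complete gradient estimate without an intertwiner}

The next example is tracially symmetric. The existence of an intertwiner for it is a local matter, whereas commuting weights detect a sign along its cycles.

\begin{theorem}\label{thm:counter}
There are a reversible Markov chain on ten points and numbers $K\in\IR$, $N<\infty$ with the following properties.
\begin{enumerate}[(a)]
\item No operator $\vL$ with $\vL\partial=\partial\cL$ satisfies $\cB^\ell(\rho)\ge0$ and $\cB^r(\rho)\ge0$ for all densities $\rho$. In particular, there is no $(K,\infty)$-intertwiner.
\item $\CGE(K,N)$ holds for every operator mean.
\end{enumerate}
\end{theorem}

\begin{proof}
Subdivide each edge of the complete graph on four vertices once. Let $X_3$ be the set of the four old vertices and $X_2$ the set of the six new ones. From $x$ the chain jumps to each neighbor at rate $q_x$, where $q_x=3$ on $X_3$ and $q_x=4$ on $X_2$. It is reversible, and in Example \ref{ex:graph} all oriented edges have the same measure $w$.

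\emph{Step 1: A family of extensions.} For a function $\alpha$ on the oriented edges put
\begin{equation*}
\vL_\alpha\xi(x,y)=7\xi(x,y)-q_y\sum_{\substack{z\sim y\\z\ne x}}\xi(y,z)-q_x\sum_{\substack{z\sim x\\z\ne y}}\xi(z,x)+\alpha(x,y)\left(\xi(x,y)+\xi(y,x)\right).
\end{equation*}
Then $\vL_\alpha\partial=\partial\cL$. (The choice $\alpha=-7$ is the idle Hodge Laplacian of \cite{MWZ24}.) If $\check\xi(x,y)=\xi(y,x)$, then $\cB^r(\rho)[\xi]$ for $\vL_\alpha$ equals $\cB^\ell(\rho)[\check\xi]$ for $\vL_{\check\alpha}$.

Let $\alpha$ be a real constant and fix $x$. For $y\sim x$ put
\begin{equation*}
q'=7-q_x,\qquad f_y=\xi(x,y),\qquad g_y=-\xi(y,x),\qquad(Mf)_y=\frac1{q'}\Big(\alpha f_y-q_x\sum_{z\ne y}f_z\Big).
\end{equation*}
The total jump rates at two adjacent vertices add up to $17$. Using this and completing squares, we find for the indicator function $\un_x$
\begin{multline}\label{eq:local}
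w^{-1}\cB^\ell(\un_x)[\xi]=\Big(\alpha+\frac{q'-3}2-K\Big)\norm f^2-\frac{q'}2\norm{Mf}^2\\
+\frac{q'}2\norm{g-Mf}^2+\frac{q'}2\sum_{y\sim x}\sum_{\substack{z\sim y\\z\ne x}}\abs{\xi(y,z)-f_y}^2.
\end{multline}
The eigenvalues of $M$, and those of the form in the first line for $K=0$, are as follows.
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
&M&\text{first line}\\\hline
x\in X_3,\ f\text{ constant}&(\alpha-6)/4&\frac12+\alpha-(\alpha-6)^2/8\\
x\in X_3,\ \sum_yf_y=0&(\alpha+3)/4&\frac12+\alpha-(\alpha+3)^2/8\\
x\in X_2,\ f\text{ constant}&(\alpha-4)/3&\alpha-(\alpha-4)^2/6\\
x\in X_2,\ \sum_yf_y=0&(\alpha+4)/3&\alpha-(\alpha+4)^2/6
\end{array}
\end{equation*}
Let $\alpha_0=6\sqrt{33}-34\in(0,1)$ be the positive root of $\alpha^2+68\alpha-32$. For $\alpha=\alpha_0$ the first and the last entry of the right column have a common value $K_0$, about $-2.86$, and the other two are larger. Let $F_x$ be the form \eqref{eq:local} for $\alpha=\alpha_0$ and $K=K_0$. It is positive semidefinite, and every $\xi$ in its kernel satisfies
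\begin{equation}\label{eq:kernel}
\xi(x,y)=s_x\xi(x,z),\qquad\xi(x,y)+\xi(y,x)=\lambda_x\xi(x,y)
\end{equation}
for distinct neighbors $y,z$ of $x$. Here $s_x=1$ and $\lambda_x=(10-\alpha_0)/4>0$ on $X_3$, while $s_x=-1$ and $\lambda_x=-(1+\alpha_0)/3<0$ on $X_2$. The kernel contains a vector with $\abs{f_y}=1$ for all $y\sim x$.

\emph{Step 2: Assertion (a) holds for every $K>K_0$.} Suppose that $\vL$ satisfies both inequalities. If $x'$ has distance at least two from $x$, the variable $\xi(x',y')$ enters $\cB^\ell(\un_x)[\xi]$ only linearly, through $\Re\sum_y\overline{\xi(x,y)}\vL\xi(x,y)$. So $\vL\xi(x,y)$ does not depend on it. In the same way $\cB^r(\un_y)\ge0$ excludes the variables $\xi(x',y')$ with $y'$ at distance at least two from $y$. The graph has no cycles of length less than six, so only the edges $(x,y)$, $(y,z)$ and $(z,x)$ remain. On these edges the values of a gradient are subject to the single relation $\xi(x,y)+\xi(y,x)=0$. Hence $\vL=\vL_\alpha$ for a complex function $\alpha$.

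Replacing $\alpha_0$ by $\alpha$ adds $\sum_y\Re\big((\alpha(x,y)-\alpha_0)\bar f_y(f_y-g_y)\big)$ to \eqref{eq:local}. Let $\Delta$ be the sum of $\Re\alpha(x,y)-\alpha_0$ over the twelve edges from $X_3$ to $X_2$. We test $\cB^\ell(\un_x)$ on the kernel vectors from Step 1 and sum over $x\in X_3$. Then we test $\cB^r(\un_y)$ on their reversals and sum over $y\in X_2$. This gives
\begin{equation*}
12(K-K_0)\le\tfrac14(10-\alpha_0)\Delta,\qquad12(K-K_0)\le-\tfrac13(1+\alpha_0)\Delta,
\end{equation*}
and thus $K\le K_0$.

\emph{Step 3: Assertion (b) holds for some $K>K_0$ and $N<\infty$.} Consider pairs of invertible weights $\mu=(C_x)_x$, $\nu=(D_x)_x$ such that every $C_x$ commutes with every $D_y$. This class is preserved by the semigroup and by scaling of either weight, and it contains the weights of Remark \ref{rk:MGE-CGE} for invertible $\rho$. By Lemma \ref{lem:inf}(b) it suffices to prove \eqref{eq:inf} for such pairs.

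Let $\partial a=\xi+\eta$ be balanced, that is, $C_x\xi(x,y)=D_y\eta(x,y)$. For $K=K_0$ the left side of \eqref{eq:inf} is
\begin{equation*}
F=w\sum_x\left(F_x(C_x^{1/2}\xi)+F_x(D_x^{1/2}\check\eta)\right),
\end{equation*}
where $F_x$ is extended to $\cK$-valued functions. For $u,u'\in\cK$ write $u\approx u'$ if $\norm{u-u'}^2$ is at most an absolute constant times $F$. A linear functional that vanishes on the kernel of $F_x$ is bounded by a multiple of $F_x^{1/2}$, with the same constant for $\cK$-valued functions. So the relations \eqref{eq:kernel} hold for $C_x^{1/2}\xi$ and $D_x^{1/2}\check\eta$ with $\approx$ in place of equality.

Put $Z_{xy}=C_x^{1/2}\xi(x,y)$ and $W_{xy}=D_y^{1/2}\eta(x,y)$. The first relation gives
\begin{equation}\label{eq:signs}
Z_{xy}\approx s_xZ_{xz}\quad(z\sim x,\ z\ne y),\qquad W_{xy}\approx s_yW_{zy}\quad(z\sim y,\ z\ne x).
\end{equation}
Since $\xi+\eta$ is a gradient, $\vartheta:=\xi(x,y)+\xi(y,x)=-\eta(x,y)-\eta(y,x)$. The second relation gives
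\begin{equation*}
u:=C_x^{1/2}\vartheta-\lambda_xZ_{xy}\approx0,\qquad u':=-D_y^{1/2}\vartheta-\lambda_yW_{xy}\approx0.
\end{equation*}
Now we use commutativity. Look at one coordinate in a joint orthonormal eigenbasis of $C_x$ and $D_y$, with eigenvalues $c,d>0$. There $\sqrt c\,Z=\sqrt d\,W$, so $Z$ and $W$ have the same phase and
\begin{equation*}
\bar Zu+\bar Wu'=-\lambda_x\abs Z^2-\lambda_y\abs W^2.
\end{equation*}
The numbers $\lambda_x$ and $\lambda_y$ have opposite signs. Factoring the difference of squares, we obtain
\begin{equation*}
\left\lvert\abs{\lambda_x}^{1/2}Z-\abs{\lambda_y}^{1/2}W\right\rvert\le\abs{\lambda_x}^{-1/2}\abs u+\abs{\lambda_y}^{-1/2}\abs{u'}.
\end{equation*}
Summing the squares over all coordinates yields $\abs{\lambda_x}^{1/2}Z_{xy}\approx\abs{\lambda_y}^{1/2}W_{xy}$.

Together with \eqref{eq:signs} this shows $Z_{xy}\approx s_yZ_{x'y}\approx s_ys_{x'}Z_{x'y'}=-Z_{x'y'}$ for every path $x,y,x',y'$ of distinct vertices. Each edge lies on a hexagon, and three such moves take us around it. Hence $Z_{xy}\approx-Z_{xy}$, that is, $Z_{xy}\approx0$, and then also $W_{xy}\approx0$. By \eqref{eq:kernel} it follows that $C_x^{1/2}\xi(y,x)\approx0$ and $D_x^{1/2}\eta(x,y)\approx0$.

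Finally let $\delta\xi(x)=\frac12q_x\sum_{y\sim x}(\xi(y,x)-\xi(x,y))$, so that $\delta\partial=\cL$. We have shown that there is an absolute constant $\eps>0$ with
\begin{equation*}
F\ge\eps\left(\ell(\mu)[\xi]+r(\nu)[\eta]+L(\mu)[\delta\xi]+R(\nu)[\delta\eta]\right).
\end{equation*}
By \eqref{eq:parallel} this implies \eqref{eq:inf} with $K=K_0+\eps$ and $N=1/\eps$.
\end{proof}

\begin{remark}
Steps 1 and 2 show that the intertwining curvature of this chain in the sense of \cite{MWZ24} is $K_0$. So the intertwining curvature can be strictly smaller than the infimum, over all operator means, of the optimal constants in the complete gradient estimates.
\end{remark}

\section{Examples}\label{sec:examples}

We construct optimal intertwiners for three families of generators of the form \eqref{eq:lindblad} with $H=0$. In each case we take
\begin{equation}\label{eq:delta}
\delta\xi=\sum_j\left(c_jv_j^*\xi_j-c_{j^*}\xi_jv_j^*\right),
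\end{equation}
which satisfies $\delta\partial=\cL$ and $\delta J\xi=(\delta\xi)^*$, and an operator $\vL$ that commutes with $J$. By Remark \ref{rk:bochner} only \eqref{eq:bochner} has to be checked. All computations are valid for vector fields with components in $M_n\otimes M_k$, and we write $\{x,y\}=xy+yx$. Optimality will follow from the next lemma.

\begin{lemma}\label{lem:CBE}
If a semigroup on $M_n$ satisfies $\CGE(K,N)$ for the mean $\Lambda(A,B)=B$, then it satisfies $\CBE(K,N)$, that is,
\begin{equation}\label{eq:CBE}
\sum_{i,j}\langle u_i,(\Gamma_2-K\Gamma)(a_i,a_j)u_j\rangle\ge\frac1N\Big\lVert\sum_i(\cL a_i)u_i\Big\rVert^2
\end{equation}
for all $a_1,\dots,a_k\in M_n$ and $u_1,\dots,u_k\in\IC^n$.
\end{lemma}

\begin{proof}
By continuity the gradient estimate holds for vector states. Its derivative at $t=0$ is $\norm u^2\langle u,(\Gamma_2-K\Gamma)(a)u\rangle\ge\frac1N\abs{\langle u,(\cL a)u\rangle}^2$. Insert $a=\eps^{-1}\sum_ia_i\otimes e_{0i}\in M_n\otimes M_{k+1}$ and $u=u_0\otimes e_0+\eps\sum_iu_i\otimes e_i$, let $\eps\searrow0$, and optimize over unit vectors $u_0$.
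\end{proof}

\subsection{Casimir generators}

We return to the hypothesis \eqref{eq:WZ}, with $c_j=1$. Replace each pair $v\ne v^*$ by $\sqrt2\Re v$ and $\sqrt2\operatorname{Im}v$, subtract multiples of $\un$, apply a real orthogonal transformation and discard zeros. This affects neither $\cL$ nor \eqref{eq:WZ} nor the gradient estimates, and it does not increase $d$. We may thus assume that $v_1,\dots,v_d$ are self-adjoint, traceless and linearly independent.

\begin{proposition}\label{prop:casimir}
Suppose that $\cL\ne0$ satisfies \eqref{eq:WZ}. Then the constant in \eqref{eq:WZ} is zero, and $i[v_j,v_k]=\sum_lf_{jkl}v_l$ with real, totally antisymmetric coefficients. Let $\kappa\ge0$ be the smallest eigenvalue of the matrix $\Ric_{jl}=\frac14\sum_{k,m}f_{jkm}f_{lkm}$. Then $\MGE(\kappa,d)$ holds for every operator mean.

If $\un$, the $v_j$ and the $\{v_j,v_k\}$ with $j\le k$ are linearly independent, then $\CGE(K,N)$ holds for every operator mean if and only if $K\le\kappa$ and $N\ge d$.
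\end{proposition}

\begin{proof}
The operator $\partial_j$ is self-adjoint and $[\partial_j,\cL]$ is skew-adjoint, so the constant in \eqref{eq:WZ} vanishes. Regard $0=[\partial_j,\cL]=\sum_k\{[\partial_j,\partial_k],\partial_k\}$ as an element of $M_n\otimes M_n$ and project both factors onto the traceless matrices. This gives $\sum_k\left([v_j,v_k]\otimes v_k+v_k\otimes[v_j,v_k]\right)=0$. Hence $i[v_j,v_k]=\sum_lf_{jkl}v_l$ with $f_{jkl}=-f_{jlk}$, and antisymmetry in $j,k$ is clear.

Put $D_k=i\partial_k$ and let $F_k$ be the matrix $(f_{kjl})_{j,l}$. Then $[D_j,D_k]=\sum_lf_{jkl}D_l$ and $\sum_kF_k^2=-4\Ric$. By antisymmetry,
\begin{equation*}
\sum_{k,l}f_{kjl}D_kD_l=\frac12\sum_{k,l,m}f_{kjl}f_{klm}D_m=-2\sum_m\Ric_{jm}D_m.
\end{equation*}
So $\vL=\cL+\sum_kF_kD_k+2\Ric$, with $\cL$ and $D_k$ acting on each component, satisfies $\vL\partial=\partial\cL$. With $\nabla_k=D_k-\frac12F_k$, expanding the squares gives
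\begin{equation*}
\vec\Gamma_2(\xi)=\sum_{j,k}\abs{(\nabla_k\xi)_j}^2+(\xi|\Ric\,\xi).
\end{equation*}
Since $\sum_j(\nabla_j\xi)_j=i\delta\xi$, the pair $(\vL,\delta)$ is a $(\kappa,d)$-intertwiner.

On gradients we have $(\nabla_k\partial a)_j=\frac i2\{\partial_j,\partial_k\}a$. With $x_j=\sum_i(\partial_ja_i)u_i$ and $y_{jk}=\frac12\sum_i(\{\partial_j,\partial_k\}a_i)u_i$, inequality \eqref{eq:CBE} becomes
\begin{equation*}
\sum_{j,k}\norm{y_{jk}}^2+\langle x,(\Ric-K)x\rangle\ge\frac1N\Big\lVert\sum_jy_{jj}\Big\rVert^2.
\end{equation*}
The linear map $\phi(b)=\sum_ia_ibu_i$ is arbitrary. If $\phi(\un)=0$, then $x_j=-\phi(v_j)$ and $y_{jk}=\frac12\phi(\{v_j,v_k\})-v_j\phi(v_k)-v_k\phi(v_j)$. Under the independence assumption, $x$ and the symmetric array $y$ can therefore be prescribed freely, which forces $K\le\kappa$ and $N\ge d$.
\end{proof}

The matrix $\Ric$ is the Ricci tensor of a bi-invariant metric, and $\kappa>0$ exactly if the Lie algebra spanned by the $iv_j$ is semisimple. Bounds of this kind with $N=\infty$ are known from transference, see \cite{LJL20}. For the three spin operators of a nontrivial representation of $SU(2)$ we obtain $\CGE(1/2,3)$, where \eqref{eq:WZ} gives $\CGE(0,3)$. For the sum of the representations of spin $0$ and $1$ both constants are optimal.

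\subsection{The Fermi Ornstein--Uhlenbeck semigroup}

Let $v_1,\dots,v_m\in M_{2^m}$ satisfy the canonical anticommutation relations. We use the jump operators $v_j$ with coefficient $p_j$ and $v_j^*$ with coefficient $q_j$, where $p_j\ge q_j>0$, and put $\gamma_j=p_j+q_j$. This semigroup satisfies detailed balance, and it is not tracially symmetric unless $p_j=q_j$ for all $j$. The curvature bound $\min_j\gamma_j$ for $N=\infty$ goes back to Carlen and Maas \cite{CM17}, and so does the commutation relation \eqref{eq:CM} below.

\begin{proposition}\label{prop:fermi}
For $K<\min_j\gamma_j$ put $h_j=\min\{\gamma_j-K,2q_j\}$ and
\begin{equation*}
N(K)=\sum_{j=1}^m\left(\frac{\gamma_j^2}{q_jh_j}+\frac{(p_j-q_j)^2}{2p_jq_j}\right).
\end{equation*}
Then $\MGE(K,N(K))$ holds for every operator mean. If moreover $K\ge\max_j(p_j-q_j)$, then $\CGE(K,N)$ holds for every operator mean if and only if $N\ge N(K)$.
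\end{proposition}

\begin{proof}
Let $\tilde\cL$ arise from $\cL$ by changing the sign of the terms $2v^*av$ in \eqref{eq:lindblad}. Then
\begin{gather}
[v,\cL a]=(\tilde\cL+\gamma_j)[v,a]\qquad\text{for }v\in\{v_j,v_j^*\},\label{eq:CM}\\
\Re(X^*\tilde\cL X)-\tfrac12\cL(X^*X)=\sum_k\left(p_k\abs{\{v_k,X\}}^2+q_k\abs{\{v_k^*,X\}}^2\right).\label{eq:twisted}
\end{gather}
For the summands of $\cL$ with $k\ne j$, \eqref{eq:CM} follows from anticommutation. For $k=j$ it suffices to check it on $\un,v_j,v_j^*,v_j^*v_j$, and this produces the term $\gamma_j$. Formula \eqref{eq:twisted} follows by expanding the squares.

Denote the components of $\xi$ belonging to $v_j$ and $v_j^*$ by $X_j$ and $Y_j$. Dropping the index $j$, put
\begin{gather*}
\Sigma=\{v^*,X\}+\{v,Y\},\qquad\Theta=\{v^*,X\}-\{v,Y\},\\
Z=v^*X+vY-\tfrac12\Sigma,\qquad T=pv^*v+qvv^*.
\end{gather*}
We define the corresponding components of $\vL\xi$ as
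\begin{equation*}
(\tilde\cL+\gamma)X-h\left(v\Sigma+v^*\{v,X\}\right),\qquad(\tilde\cL+\gamma)Y-h\left(v^*\Sigma+v\{v^*,Y\}\right).
\end{equation*}
On gradients $\Sigma$, $\{v,X\}$ and $\{v^*,Y\}$ vanish, so $\vL\partial=\partial\cL$. The two expressions multiplied by $h$ equal $X+vXv^*+v^*Xv+vYv$ and $Y+vYv^*+v^*Yv+v^*Xv^*$, so $\vL$ commutes with $J$.

We use \eqref{eq:twisted}, the identity $\abs X^2=\abs{vX}^2+\abs{v^*X}^2$ and the relations $Tv^*=pv^*$, $Tv=qv$. They show that $\vec\Gamma_2(\xi)-K(\xi|\xi)$ is the sum over $j$ of
\begin{align}
&hZ^*TZ+\tfrac12pq\abs\Theta^2\label{eq:sos}\\
&+\Sigma^*\left(\tfrac12pq-\tfrac14hT\right)\Sigma+(\gamma-K-h)\left(p\abs X^2+q\abs Y^2\right)\notag\\
&+p\left(h\abs{vX-\tfrac12\{v,X\}}^2+(p-\tfrac14h)\abs{\{v,X\}}^2\right)\notag\\
&+q\left(h\abs{v^*Y-\tfrac12\{v^*,Y\}}^2+(q-\tfrac14h)\abs{\{v^*,Y\}}^2\right)\notag
\end{align}
and of the terms with $k\ne j$ in \eqref{eq:twisted} for $X_j$ and $Y_j$, multiplied by $p_j$ and $q_j$. Since $q\le T\le p$ and $h\le2q$, all terms are positive, and the first line is at least $hq\abs Z^2+\frac12pq\abs\Theta^2$. On the other hand, \eqref{eq:delta} reads
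\begin{equation*}
\delta\xi=\sum_j\left(\gamma_jZ_j+\tfrac12(p_j-q_j)\Theta_j\right).
\end{equation*}
The Cauchy--Schwarz inequality now gives \eqref{eq:bochner} with $N=N(K)$.

Let $K\ge\max_j(p_j-q_j)$, so that $h_j=\gamma_j-K$. Let $\Omega$ be a unit vector annihilated by all $v_j$, and $U_j=\prod_{k\ne j}(\un-2v_k^*v_k)$. We test \eqref{eq:CBE} on scalar multiples of the pairs
\begin{equation*}
(a,u)=(v_j^*v_j,\Omega),\qquad(a,u)=(v_jU_j,v_j^*\Omega),\qquad1\le j\le m.
\end{equation*}
In both cases only the $j$-th components of $\partial a$ are nonzero. They are $(X_j,Y_j)=(v_j,-v_j^*)$ and $(X_j,Y_j)=(0,[v_j^*,v_j]U_j)$, respectively. These anticommute with $v_k$ and $v_k^*$ for $k\ne j$, and $v_jX_ju=v_j^*Y_ju=0$. So only the first line of \eqref{eq:sos} contributes. The pair $(Z_ju,\Theta_ju)$ equals $(-\Omega,2\Omega)$ in the first case and $(\Omega,0)$ in the second. Since $T_j\Omega=q_j\Omega$, we obtain
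\begin{equation*}
\sum_j\left(h_jq_jz_j^2+\tfrac12p_jq_j\theta_j^2\right)\ge\frac1N\Big(\sum_j\left(\gamma_jz_j+\tfrac12(p_j-q_j)\theta_j\right)\Big)^2
\end{equation*}
for all real $z_j$ and $\theta_j$. This means $N\ge N(K)$.
\end{proof}

For the logarithmic mean these bounds, with $K>0$ and $N<\infty$, supply the input for the non-tracial versions of the dimensional inequalities discussed in \cite[Section 7]{WZ23}.

\subsection{Depolarizing semigroups}

Let $n\ge2$, let $\sigma\in M_n$ be positive definite with $\tr\sigma=1$, and put $E(a)=\tr(\sigma a)\un$. The generator $\cL=\id-E$ has the form \eqref{eq:lindblad}. The jump operators are the matrix units $e_{ij}$ in an eigenbasis of $\sigma$, with coefficients $\sigma_i/2$. In the tracial case, bounds with $K=1/2$ were given in \cite{WZ23}. The operator $\vL$ below is the one used for $N=\infty$ in \cite{MWZ24}.

\begin{proposition}\label{prop:depol}
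Let $\iota=\tr(\sigma^{-1})$ and $K\ge1/2$. Then $\MGE(K,N)$ for every operator mean and $\CGE(K,N)$ for every operator mean are both equivalent to
\begin{equation*}
K+\frac{2(\iota-1)}{\iota N}\le\frac12+\frac1\iota.
\end{equation*}
\end{proposition}

\begin{proof}
From $c_j\sigma v_j^*=c_{j^*}v_j^*\sigma$ we get $E(\partial b|\xi)=E(b^*\delta\xi)$, and in particular $E\delta=0$. Given $\xi$, let $a=\delta\xi$ and $\eta=\xi-\partial a$. Then $\cL a=a$, $\delta\eta=0$ and $E(\partial a|\eta)=0$. The operator $\vL\xi=\partial a+2K\eta$ satisfies $\vL\partial=\partial\cL$. The mixed terms cancel in
\begin{equation*}
\vec\Gamma_2(\xi)-K(\xi|\xi)=\Gamma_2(a)-K\Gamma(a)+(K-\tfrac12)(\eta|\eta)+\tfrac12E(\eta|\eta).
\end{equation*}
So $(\vL,\delta)$ is a $(K,N)$-intertwiner if $\CBE(K,N)$ holds. By Theorem \ref{thm:main} and Lemma \ref{lem:CBE}, both gradient estimates are equivalent to $\CBE(K,N)$.

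It suffices to test this condition on $a$ with $Ea=0$. Then $\Gamma(a)=\frac12(\abs a^2+E\abs a^2)$ and $\Gamma_2(a)=\frac12(\Gamma(a)+E\abs a^2)$, and the condition reads
\begin{equation*}
(3-2K)E\abs a^2\ge(2K-1+4/N)\abs a^2.
\end{equation*}
Let $(b_\alpha)$ be an orthonormal basis of $\ker E\subset M_n$ for the inner product $\tr(\sigma x^*y)$. For $a=\sum_\alpha b_\alpha\otimes y_\alpha$ we have $E\abs a^2=\un\otimes\sum_\alpha\abs{y_\alpha}^2$. Hence $\abs a^2\le\norm{\sum_\alpha b_\alpha b_\alpha^*}E\abs a^2$, and $y_\alpha=e_{1\alpha}$ shows that this constant is optimal. Comparison with the orthonormal basis $\sigma_j^{-1/2}e_{ij}$ of $M_n$ gives $\un+\sum_\alpha b_\alpha b_\alpha^*=\iota\un$. Thus $\CBE(K,N)$ is equivalent to $3-2K\ge(\iota-1)(2K-1+4/N)$, which is the stated inequality.
\end{proof}

\section{Limits of the criterion}\label{sec:limits}

Our necessity results concern estimates that hold for all operator means at once. For one fixed mean, such as the logarithmic mean, better constants are possible \cite{MWZ24}, and we do not characterize them.

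The invertibility of $\ell(\un)$ and $r(\un)$ is used in Step 3 of the proof of Theorem \ref{thm:main}. The theorem therefore does not cover generators whose jump operators, together with $\un$, fail to span a self-adjoint space, for instance pure loss at zero temperature.

Finally, Propositions \ref{prop:fermi} and \ref{prop:depol} are sharp in the stated ranges of $K$ because $\CBE(K,N)$ already provides an intertwiner there. In general, the optimal constants in $\CGE(K,N)$ for all means lie between those of $\MGE(K,N)$ and those of $\CBE(K,N)$. By Theorem \ref{thm:counter} they can differ from the former, and we do not know a finite procedure that computes them.

\end{document}
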